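\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\NA}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\cyc}{\mathfrak C}
\newcommand{\ghost}{\mathscr G}
\newcommand{\qt}{\widetilde q}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ydG}{{}^{\ku\Gamma}_{\ku\Gamma}\mathcal{YD}}
\newcommand{\wpt}[1]{\overset{#1}{\circ}}
\newcommand{\bpt}[1]{\overset{#1}{\bullet}}
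\newcommand{\ed}[1]{\,\overset{#1}{\rule[.5ex]{2em}{.4pt}}\,}
\newcommand{\step}[1]{\smallbreak\noindent\emph{Step #1.}}

\begin{document}

\title[Nichols algebras of blocks and points]{On Nichols algebras of blocks and points with finite GK-dimension: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Angiono and Heckenberger stated that the Nichols algebra of a connected sum of blocks and points has finite Gelfand-Kirillov dimension if and only if its flourished graph is admissible. We show that admissibility is sufficient but not necessary. For instance, Jordan blocks may be joined along any Dynkin diagram of finite type. We give the corrected classification, for the same class of braided vector spaces, with a short proof that needs no presentations or PBW-bases. The blocks define a contragredient Lie superalgebra and the points define simple modules over it. The remaining cases are limits of quantum supergroups.
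\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Antecedents}
Let $\ku$ be an algebraically closed field of characteristic $0$. The Nichols algebras of diagonal type with finite Gelfand-Kirillov dimension are known. Heckenberger \cite{H2} listed those with a finite root system, and Angiono and Garc\'ia Iglesias \cite{AGI} proved that there are no others.

Beyond diagonal type, the basic reference is the memoir \cite{AAH}, which studies direct sums of blocks and points. Its main result \cite[Theorem 1.10]{AAH} states that $\GK\NA(V)<\infty$ exactly when the flourished graph of $V$ is \emph{admissible}. (Our references are to the arXiv version, which is the one we have examined.) The proof assumes the theorem of \cite{AGI}, then a conjecture, and goes through a long series of cases with explicit relations and bases. The result is the starting point of later work such as \cite{AAM}. We know of no other proof of it, and of no correction.

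Our purpose was to simplify that proof. \emph{The statement cannot be proved as it stands, because its ``only if'' part is false.} We prove the ``if'' part, and we replace the ``only if'' part by the correct one, without additional hypotheses on $V$.

\subsection{Points and blocks}\label{subsec:class}
We describe the class of \cite[\S 1.3.1]{AAH} in convenient coordinates. Let $\Gamma=\Z^\theta$, with basis $(\alpha_i)$, and let $q$ be a bicharacter of $\Gamma$. Put
\[
q_{ij}=q(\alpha_i,\alpha_j),\qquad \qt(\beta,\gamma)=q(\beta,\gamma)q(\gamma,\beta),\qquad \qt_{ij}=q_{ij}q_{ji}.
\]
Let $V=V_1\oplus\dots\oplus V_\theta\in\ydG$, where $V_i$ has degree $\alpha_i$ and is of one of the following two kinds.
\begin{itemize}
\item A \emph{point} is a line $V_j=\ku x_j$ on which $\beta\in\Gamma$ acts by $q(\beta,\alpha_j)$.
\item A \emph{block} is a plane $V_h=\ku x_h\oplus\ku y_h$ on which $\beta$ acts by
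\[
q(\beta,\alpha_h)\bigl(\id+\lambda_h(\beta)N_h\bigr),\qquad N_hy_h=x_h,\quad N_hx_h=0.
\]
Here $\lambda_h:\Gamma\to\ku$ is additive, $\lambda_h(\alpha_h)=1$, and $\epsilon_h:=q_{hh}=\pm1$.
\end{itemize}
The braiding is $c(v\ot w)=(\deg v\cdot w)\ot v$. In the notation of \cite{AAH}, $y_h=\epsilon_hx_{h+\frac12}$ and $\lambda_h(\alpha_i)=\epsilon_ha_{ih}$.

Let $h$ be a block and let $i\ne h$ be a point or a block. Their \emph{interaction} is \emph{weak} if $\qt_{hi}=1$ and \emph{mild} if $\qt_{hi}=-1$. We set $c_{hi}=2\lambda_h(\alpha_i)$ and $c_{hh}=2$. The \emph{ghost} is
\[
\ghost_{hi}=-c_{hi}\ \text{ if }\epsilon_h=1,\qquad \ghost_{hi}=-c_{hi}/2\ \text{ if }\epsilon_h=-1 .
\]
Let $C=(c_{hk})$, where $h$ and $k$ run over the blocks.

The \emph{flourished graph} of $V$ has a vertex $\wpt{q_{jj}}$ for each point, and a vertex $\boxplus$ or $\boxminus$ for each block, according to the sign $\epsilon_h$. Two vertices $i,j$ are joined if $\qt_{ij}\neq1$ or some ghost between them is not $0$. An edge between points carries $\qt_{ij}$. An edge between a block and a point carries $\ghost_{hj}$ if the interaction is weak, and $(-,\ghost_{hj})$ if it is mild. We say that $V$ is \emph{connected} if this graph is. Let $\mathcal X$ be the set of connected components of the subgraph formed by the points.

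\subsection{The main result}
\subsubsection{Allowed graphs}
Throughout, $\G_3'$ is the set of primitive cube roots of $1$, and $\omega$ is any one of them.

\begin{table}[ht]
\caption{Weak interaction. The black point is the one joined to a block. In (9) the two blocks form a Cartan matrix of type $A_2$. A star marks the cases missing from \cite{AAH}.}\label{tab:weak}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|l|l|}
\hline
(1) & $\boxplus\ed{1}\bpt{\omega}$\\
(2) & $\boxplus\ed{1}\bpt{\omega}\ed{\omega^2}\wpt{-1}$\\
(3) & $\boxplus\ed{1}\bpt{-1}\ed{r^{-1}}\wpt{r}$,\quad $r\neq\pm1$\\
(4) & $\boxplus\ed{1}\bpt{-1}\ed{\omega}\wpt{-1}$\\
(5)$^\star$ & $\boxplus\ed{1}\bpt{-1}\ed{\omega}\wpt{-\omega}$\\
(6) & $\boxplus\ed{1}\bpt{-1}\ed{\omega}\wpt{\omega^2}\ed{\omega^{\pm1}}\wpt{\omega^{\mp1}}$\\
(7) & $\boxplus\ed{1}\bpt{-1}\ed{-1}\wpt{-1}\ \cdots\ \ed{-1}\wpt{-1}$,\quad at least two points\\
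(8) & $\boxplus\ed{2}\bpt{-1}\ed{-1}\wpt{-1}$\\
(9)$^\star$ & $\boxplus\ed{}\boxplus\ed{1}\bpt{-1}\ed{-1}\wpt{-1}$\\
\hline
\end{tabular}
\end{table}

\begin{definition}\label{def:allowed}
The flourished graph of $V$ is \emph{allowed} in each of the following two cases.
\begin{itemize}
\item[(W)] All interactions are weak, all ghosts lie in $\N_0$, and $C$ is a Cartan matrix of finite type. Moreover, every $J\in\mathcal X$ that is not a single point with label $\pm1$ satisfies this condition: exactly one ghost $\ghost_{hj}$ with $j\in J$ is not $0$, and $J$, together with the connected component of $h$ in $C$, appears in Table \ref{tab:weak}.
\item[(M)] The graph is one of
\[
\cyc_1:\ \boxminus\ed{(-,1)}\wpt{-1},\qquad
\cyc_2:\ \boxminus\ed{(-,1)}\wpt{-1}\ed{-1}\wpt{-1},\qquad
\cyc_3:\ \wpt{1}\ed{1}\boxminus\ed{(-,1)}\wpt{-1}.
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
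Let $V$ be as in \S\ref{subsec:class}, connected and with at least one block. Then $\GK\NA(V)<\infty$ if and only if the flourished graph of $V$ is allowed.
\end{theorem}

\subsubsection{Comparison with the original statement}
The admissible graphs of \cite[Definition 1.9]{AAH} are exactly the allowed graphs that have no edge between blocks, have no component of type (5), and differ from $\cyc_3$. Thus \cite[Theorem 1.10]{AAH} holds apart from these three kinds of exceptions. Each of them comes from a specific step in \cite{AAH}.

\begin{itemize}
\item Two blocks with $\epsilon_1=\epsilon_2=q_{12}=q_{21}=1$ and $a_{12}=a_{21}=-\frac12$ are a limit of generic braidings of Cartan type $A_2\times A_2$. Hence $\GK\NA(V)\le6$; see Proposition \ref{prop:blocks}. In \cite[\S6.2]{AAH} the elements $(\ad x_{3/2})x_2$ and $(\ad x_1)x_{5/2}$ are taken to be linearly independent. But the derivations computed there give $a_{12}(\ad x_{3/2})x_2=a_{21}(\ad x_1)x_{5/2}$.
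\item The diagram $\wpt{-1}\ed{\omega}\wpt{-\omega}\ed{\omega}\wpt{-1}$ is discarded in \cite[\S5.2.2, case (f)]{AAH}, although its root system is finite. It gives (5).
\item In \cite[\S5.4.3]{AAH} the coaction on $u_2$ lacks a term in $x_{3/2}g_1g_2\ot u_1$, so the subspace used there is not of diagonal type. This leaves out $\cyc_3$.
\end{itemize}

\subsubsection{Organization of the paper and scheme of the proof}
Section \ref{sec:prelim} collects the tools. In Section \ref{sec:twins} we find the finite Dynkin diagrams with two indistinguishable vertices, which we call twins. This single list serves for both weak and mild interaction.

Section \ref{sec:weak} treats weak interaction, for any number of blocks at once. One formula in the shuffle algebra shows that each point $j$ generates a simple module $M_j$ over the Lie superalgebra with Cartan matrix $C$. Splitting off the blocks replaces $j$ by a basis of $M_j$, and the resulting braiding is of diagonal type.

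Section \ref{sec:mild} treats the other interactions. There a block degenerates to a pair of twins, which leaves very few possibilities. The three that survive are limits of quantum supergroups.

\subsubsection{About the proofs}
We use no result of \cite{AAH}. We rely on \cite{AGI}, as \cite{AAH} does, on some facts from \cite{H1,H2}, on the splitting theorem of \cite{HS}, and on classical Lie theory. We do not recover the presentations given in \cite{AAH}, nor the exact values of $\GK$; they are not part of its main theorem.

Several ideas are borrowed. Splitting off the blocks, and filtering to produce new primitive elements, are the two methods of \cite{AAH}; the second goes back to \cite{GH}. The elements used in Lemma \ref{lem:interaction} and in Steps 4 and 5 of Proposition \ref{prop:mild} are, up to small changes, those of \cite{AAH}. Formula \eqref{eq:ad} is a form of a computation of Rosso \cite{R}. That the Jordan plane is a limit of quantum planes is known from \cite{AKS}; see \cite{M} for degenerations in the theory of Nichols algebras. The algebras $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$ were found in the doubles of the Jordan and super Jordan planes in \cite{ADP,AP}.

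\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
A graded space $R=\bigoplus_{n\geq0}R^n$ has \emph{polynomial growth} if $\dim R^n$ is bounded by a polynomial in $n$. When $\dim V<\infty$, this holds for $\NA(V)$ exactly when $\GK\NA(V)<\infty$. We write $\ad$ for the braided adjoint action and $\varepsilon$ for the counit.

A block $h$ is \emph{even} if $\epsilon_h=1$ and \emph{odd} if $\epsilon_h=-1$. A twist by a $2$-cocycle of $\Gamma$ changes neither the graph nor the Hilbert series \cite{AS}. So we assume the following for blocks $h,k$ with $\qt_{hk}=1$: the scalar $q_{hk}$ is $-1$ if both are odd, and $1$ otherwise.

\subsection{Nichols algebras of diagonal type}
The \emph{diagram} of a family of degrees $(\beta_a)$ has vertices labelled $q(\beta_a,\beta_a)$, and an edge labelled $\qt(\beta_a,\beta_b)$ whenever this is not $1$. We call a diagram \emph{finite} if its root system is finite.

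\begin{theorem}[\cite{AGI}]\label{thm:AGI}
A finite-dimensional braided vector space of diagonal type has a Nichols algebra with finite $\GK$ if and only if its diagram is finite.
\end{theorem}

Subdiagrams and reflections of finite diagrams are finite. The reflection at a vertex $a$ with label $-1$ has the following effect. For each neighbour $b$ of $a$, it multiplies $q_{bb}$ by $-\qt_{ab}$ and inverts $\qt_{ab}$. For two neighbours $b\ne b'$, it multiplies $\qt_{bb'}$ by $\qt_{ab}\qt_{ab'}$. Nothing else changes.

We need the following properties of a finite diagram. The first is in \cite{H1}, the others are in \cite[\S\S3--4]{H2}.
\begin{itemize}
\item[(D1)] For $a\ne b$ there is a least $m_{ab}\in\N_0$ with $(m_{ab}+1)_{q_{aa}}(1-q_{aa}^{m_{ab}}\qt_{ab})=0$, and $\alpha_b+n\alpha_a$ is a root for $0\le n\le m_{ab}$. In particular, \emph{a vertex with label $1$ is isolated}. A diagram of Cartan type, i.e.\ with $q_{aa}^{m_{ab}}\qt_{ab}=1$ for all $a\neq b$, is finite exactly when the Cartan matrix with entries $-m_{ab}$ is of finite type; it then has the roots of that matrix.
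\item[(D2)] Let $\beta_1,\dots,\beta_r$ be linearly independent positive roots, fewer than the vertices. Assume that no $\beta_a-\sum_{b<a}n_b\beta_b$, with $n_b\in\N_0$ not all $0$, is a root. Then the diagram of $(\beta_a)$ is finite, and its roots are roots of the given diagram.
\item[(D3)] There is no $4$-cycle, with or without diagonals.
\item[(D4)] Every triangle has a vertex $a$ with label $-1$. If it has only one, then $q_{bb}\qt_{ab}=1$ for both other vertices $b$.
\item[(D5)] Suppose that an induced path with three vertices has middle label $r\neq-1$ and that both edges differ from $r^{-1}$. Then the edges are $r^{-2}$ and $-r$, in some order.
\item[(D6)] If a subdiagram is a triangle with one pendant vertex, then one of its two vertices of valence $2$ has label $-1$.
\end{itemize}

\subsection{On the Gelfand-Kirillov dimension}
The first lemma gives all our lower bounds, and the second gives the upper bounds that do not come from splitting.

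\begin{lemma}\label{lem:growth}
Let $R$ be a connected graded Hopf algebra in $\ydG$ of polynomial growth, and let $P\subset R$ be a graded Yetter-Drinfeld submodule of primitive elements. Then $\NA(P)$, with the grading induced by that of $P$, has polynomial growth. If $P$ is of diagonal type in a homogeneous basis, then $P^n=0$ for some $n\geq1$, and every finite subset of the basis has a finite diagram.
\end{lemma}

\begin{proof}
Filter the subalgebra generated by $P$ by the length of products. The associated graded algebra is a pre-Nichols algebra of $P$, so it maps onto $\NA(P)$. This gives the first claim, and the claim on diagrams follows from Theorem \ref{thm:AGI}. Ordered products of distinct basis vectors are linearly independent in $\NA(P)$. So if $P^n\ne0$ for all $n\geq1$, the Hilbert series of $\NA(P)$ dominates $\prod_{n\ge1}(1+t^n)$, whose coefficients are not polynomially bounded.
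\end{proof}

\begin{lemma}\label{lem:limit}
Let $V(v)$ be a Yetter-Drinfeld module over $\Gamma$ with coefficients in $\ku[v^{\pm1}]$, free of finite rank, with $V(1)=V$. If $V(v)$ is of diagonal type with a finite diagram over $\overline{\ku(v)}$, then $\GK\NA(V)<\infty$.
\end{lemma}

\begin{proof}
The dimension of $\NA^n$ is the rank of the $n$-th quantum symmetrizer. The rank of a matrix over $\ku[v^{\pm1}]$ cannot increase on setting $v=1$.
\end{proof}

\subsection{Shuffles, splitting and filtrations}
We regard $\NA(V)$ as the subalgebra generated by $V$ in the quantum shuffle algebra \cite{R}. The latter is the space $T(V)$ of words, with the shuffle product $*$ and with deconcatenation as coproduct. Juxtaposition of letters always means concatenation. For $v\in V_i$ and a word $w$,
\[
v*w=\sum_{w=w'w''}(\alpha_i\cdot w')\,v\,w'',\qquad w*v=\sum_{w=w'w''}w'\,(\deg w''\cdot v)\,w''.
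\]
Since $(\ad v)w=v*w-(\alpha_i\cdot w)*v$, we obtain
\begin{equation}\label{eq:ad}
(\ad v)w=\sum_{w=w'w''}(\alpha_i\cdot w')\,\bigl[\,v\,w''-(\deg w''\cdot v)(\alpha_i\cdot w'')\,\bigr].
\end{equation}
The term with $w''$ empty is $0$.

Let $U\oplus W$ be a direct sum in $\ydG$, and put $K=\NA(U\oplus W)^{\operatorname{co}\NA(U)}$. By \cite[Proposition 8.6]{HS},
\begin{equation}\label{eq:split}
\NA(U\oplus W)\simeq K\#\NA(U),\qquad K\simeq\NA(K^1),\qquad K^1=\ad\NA(U)(W).
\end{equation}
Here $K^1$ is a Yetter-Drinfeld module over $\NA(U)\#\ku\Gamma$. The action is the adjoint one, and the coaction is the coproduct followed by the projection onto $\NA(U)\#\ku\Gamma$ in the first factor.

Let $F_n\subset\NA(V)$ be spanned by the products of generators with at most $n$ factors of the form $y_h$. This is a filtration of Hopf algebras in $\ydG$. We write $R=\gr\NA(V)$, and $\bar z$ for the class of $z$. The algebra $R$ has the same Hilbert series as $\NA(V)$, and $\beta$ acts on its elements of degree $\gamma$ by the scalar $q(\beta,\gamma)$. By Lemma \ref{lem:growth}:
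\begin{equation}\label{eq:principle}
\parbox{.85\textwidth}{If $\GK\NA(V)<\infty$, then any finite linearly independent set of $\Gamma$-homogeneous primitive elements of $R$ has a finite diagram.}
\end{equation}
We may also count only the factors $y_l$, for a single block $l$. Then Lemma \ref{lem:growth} shows that $\GK$ stays finite when $V_l$ is replaced by two points of degree $\alpha_l$.

Finally, let $U$ and $W$ be sums of some of the $V_i$. The projection $\id\ot\varepsilon$ onto $K$ in \eqref{eq:split} is the identity on $K^1$. It sends $u*w*u'$ to $\varepsilon(u')(\ad u)w$, for $u,u'\in\NA(U)$ and $w\in W$. Therefore:
\begin{equation}\label{eq:test}
\parbox{.85\textwidth}{$K^1\cap F_n$ is spanned by the elements $(\ad u_1)\cdots(\ad u_r)w$, where $u_a\in U$ and $w\in W$ are generators, at most $n$ of them of the form $y_h$.}
\end{equation}

\subsection{Contragredient Lie superalgebras}
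Let $C=(c_{hk})$ be a matrix over $\ku$ with diagonal entries $2$, each index being even or odd. Consider the Lie superalgebra with generators $e_h,f_h$ of the parity of $h$, even generators $H_h$, and relations
\begin{equation}\label{eq:chevalley}
[H_h,H_k]=0,\quad[H_h,e_k]=c_{hk}e_k,\quad[H_h,f_k]=-c_{hk}f_k,\quad[e_h,f_k]=\delta_{hk}H_h.
\end{equation}
It is graded by the root lattice. Let $\g(C)$ be its quotient by the largest graded ideal that meets the span of the $H_h$ trivially. Let $L(\mu)$ be the simple graded $\g(C)$-module generated by a vector $\ell$ with $f_h\ell=0$ and $H_h\ell=\mu_h\ell$ for all $h$.

Call a scalar \emph{$h$-integral} if it lies in $-\N_0$ for even $h$, respectively in $-2\N_0$ for odd $h$. Thus $c_{hi}$ is $h$-integral exactly when $\ghost_{hi}\in\N_0$. The following facts are classical \cite{K1,K2}.
\begin{itemize}
\item[(L1)] $\dim\g(C)<\infty$ if and only if $C$ is a Cartan matrix of finite type and $c_{hk}$ is $h$-integral for all $k\neq h$. Then $\g(C)$ is a direct sum of simple algebras, one for each component of $C$. This summand is a Lie algebra if all indices of the component are even, and $\mathfrak{osp}(1|2n)$ otherwise.
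\item[(L2)] In that case $\dim L(\mu)<\infty$ if and only if each $\mu_h$ is $h$-integral. Then $e_h^n\ell\ne0$ exactly for $0\le n\le-\mu_h$.
\end{itemize}
For the necessity in (L1), recall that the representation theory of $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$ gives integrality and shows that $c_{hk}=0$ is equivalent to $[e_h,e_k]=0$. It also makes the set of roots stable under the Weyl group of $C$. So \cite[Proposition 4.9]{K3} applies.

\section{Diagrams with twins}\label{sec:twins}

\subsection{The setting}
Two distinct vertices $i,i'$ of a diagram are \emph{twins} of label $p$ if
\[
q_{ii}=q_{i'i'}=p,\qquad\qt_{ii'}=p^2,\qquad\qt_{il}=\qt_{i'l}\quad\text{for all }l\ne i,i'.
\]

\begin{prop}\label{prop:twins}
Let $D$ be a connected diagram with twins $i,i'$. Then $D$ is finite if and only if $D-\{i'\}$ is the diagram of the points in one of the rows \textup{(1)--(7)} of Table \ref{tab:weak}, with $i$ as the black point.
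\end{prop}

In each of these cases $D-\{i,i'\}$ is empty, or it is a path whose first vertex is the only neighbour of the twins. Reading the list, we get:

\begin{coro}\label{cor:twins}
A finite connected diagram does not have two disjoint pairs of twins. If it has three mutually twin vertices, then it is of type $D_4$ with all labels and edges $-1$. \qed
\end{coro}

\subsection{Proof of Proposition \ref{prop:twins}}
We begin with two vertices.

\begin{lemma}\label{lem:rank2}
Let $p^2\ne1$ and $p'=\pm p$. If $\wpt{p}\ed{p^2}\wpt{p'}$ is finite, then $p'=p\in\G_3'$.
\end{lemma}

\begin{proof}
By (D1), $p$ and $p'$ are roots of $1$, of orders $n,n'\ge3$. The diagram is of Cartan type with $m_{12}=n-2$ and $m_{21}=n'-2$, so $(n-2)(n'-2)\le3$. If $p'=p$, then $n=3$. If $p'=-p$, then either $n=n'$ is a multiple of $4$, or one of $n,n'$ is twice the other. In both cases the product is at least $4$.
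\end{proof}

The diagrams in the Proposition are finite. Rows (1) and (7) give Cartan types $A$ and $D$, and row (3) gives super type $A(1|1)$. Rows (2), (4), (5) give diagrams in \cite[Table 2, row 15]{H2}, and row (6) gives diagrams in \cite[Table 3, row 18]{H2}.

Conversely, let $D$ be finite. By (D1) and Lemma \ref{lem:rank2}, $p=-1$ or $p\in\G_3'$. By (D3), the twins have at most one neighbour outside $\{i,i'\}$. If they have none, then we are in row (1). Otherwise call it $l$, and put $s=\qt_{il}$ and $r=q_{ll}$.

\step{1} \emph{If $p=\omega$, then we are in row \textup{(2)}.}
The vertices $i,i',l$ form a triangle, so $r=-1$ and $s=\omega^2$ by (D4). By (D6), $l$ has no further neighbour.

\smallbreak
From now on $p=-1$. Let $\sigma$ be the composite of the reflections at $i$ and $i'$. It replaces $(s,r)$ by $(s^{-1},s^2r)$ and changes nothing else.

\step{2} \emph{We have}
\begin{equation}\label{eq:rank3}
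sr=1,\qquad\text{\emph{or else}}\qquad s\in\G_3'\ \text{\emph{ and }}\ r\in\{-1,-s\}.
\end{equation}
\emph{If $D$ has more than three vertices, then $sr=1$.}

If $r=-1$, then the reflection at $l$ turns $i,i'$ into twins of label $s$, so $s=-1$ or $s\in\G_3'$. If $r\ne-1$ and $sr\neq1$, then (D5) gives $s=-r=r^{-2}$, so $s\in\G_3'$. This proves \eqref{eq:rank3}. In its second alternative we may assume $r=-1$, applying $\sigma$ if needed. Then the reflection at $l$ produces twins with label in $\G_3'$, and $D$ has three vertices by Step 1.

\smallbreak
This settles the diagrams with three vertices. Assume from now on that there are more, so that $r=s^{-1}$.

\step{3} \emph{Let $k\ne i,i'$ be a neighbour of $l$, and put $e=\qt_{lk}$, $u=q_{kk}$. Then $e=s^{\pm1}$, $u=e^{-1}$, and $s=-1$ or $s\in\G_3'$.}

Consider the subdiagram $\{i,i',l,k\}$. Reflect at $i$, which gives $l$ the label $-1$, and then at $l$. Now $i,i',k$ have labels $s^{-1},s,-eu$, and all three are joined to $l$. Moreover $\qt_{ii'}=1$, $\qt_{ik}=es^{-1}$ and $\qt_{i'k}=es$. By (D3), $e=s^{\pm1}$. If $s\ne-1$, then this diagram is a triangle with a pendant vertex, and (D6) gives $eu=1$.

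Return to $D$. If $s=-1$, then $e=-1$. By (D2), we may apply \eqref{eq:rank3} to the roots $\alpha_l+\alpha_k,\alpha_i,\alpha_{i'}$. The first has label $u$, so $u=-1$.

If $s\neq-1$, then we may assume $e=s^{-1}$, applying $\sigma$ if needed. Then $m_{lk}\ge2$. The root $2\alpha_l+\alpha_k$ has label $s^{-5}$ and is joined to both twins by $s^2\ne1$. By (D2) and \eqref{eq:rank3}, either $s^3=1$, or else $s^6=1$ and $s^{-5}\in\{-1,-s^2\}$. The latter would force $s=-1$.

\step{4} \emph{We are in row \textup{(6)} or \textup{(7)}.}

The sum of the simple roots along an induced path is a root, by (D1), (D2) and induction. Suppose that $D-\{i,i'\}$ is not a path starting at $l$. Then it contains two induced paths from $l$ that differ only in their last vertex. Their two roots, followed by $\alpha_i,\alpha_{i'}$, satisfy (D2) and form a $4$-cycle. This contradicts (D3).

So $D-\{i,i'\}$ is a path $1,\dots,m$, with $l=1$ and $m\geq2$. For $a<m$, apply Step 3 to the roots $\alpha_1+\dots+\alpha_a,\ \alpha_{a+1},\ \alpha_i,\ \alpha_{i'}$. We get $\qt_{a,a+1}=s^{\pm1}$ and $q_{a+1,a+1}=\qt_{a,a+1}^{\,-1}$. If $s=-1$, this is row (7). If $s\in\G_3'$ and $m=2$, it is row (6).

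Suppose finally that $s\in\G_3'$ and $m\geq3$. Using $\sigma$, assume $\qt_{12}=s^{-1}$. The subdiagram $\{1,2,3\}$ is of Cartan type, with $m_{12}=2$ and $m_{21}=m_{32}=1$. Being finite, it is $B_3$ with $\alpha_1$ short. The roots $\alpha_1,\ 2\alpha_1+2\alpha_2+\alpha_3,\ \alpha_i,\ \alpha_{i'}$ satisfy (D2). The first two are joined to the twins by $s$ and $s^2$, which again gives a $4$-cycle. \qed

\section{Weak interaction}\label{sec:weak}

\subsection{The setting}
In this Section all interactions are weak. Let $U$ be the sum of the blocks, $W$ the sum of the points, and $X\subset U$ the span of the $x_h$. Note that $\qt(\alpha_h,\beta)=1$ for every block $h$ and every $\beta\in\Gamma$. For a point $j$ we put $M_j=\ad\NA(U)(x_j)$.

\begin{theorem}\label{thm:weak}
Let $V$ be connected, with at least one block and with all interactions weak. Then $\GK\NA(V)<\infty$ if and only if \textup{(W)} holds.
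\end{theorem}

\subsection{The module attached to a point}

\begin{lemma}\label{lem:module}
We have $M_j\subset T(X)x_j$, and each $\ad x_h$ is zero on $M_j$. With $e_h$ acting as $\ad y_h$, the space $M_j$ is the $\g(C)$-module $L(\mu)$ with $\mu_h=c_{hj}$.
\end{lemma}

\begin{proof}
Let $w$ be a word in $T(X)x_j$ and $v\in V_h$. The bracket in \eqref{eq:ad} equals $-\lambda_h(\deg w'')(N_hv)w''$. Hence $(\ad x_h)w=0$, and $e_h=\ad y_h$ acts by
\[
e_hw=-\sum_{w=w'w''}q(\alpha_h,\deg w')\,\lambda_h(\deg w'')\,w'x_hw''\ \in\ T(X)x_j.
\]
Let $\partial_h$ delete the first letter of a word if this letter is $x_h$, and kill the word otherwise. Separating the term with $w'$ empty, we get
\[
(\partial_he_k-q_{kh}e_k\partial_h)w=-\delta_{hk}\lambda_h(\deg w)\,w.
\]
So $e_h$, $f_h=2\epsilon_h\partial_h$ and $H_h:w\mapsto2\lambda_h(\deg w)w$ satisfy \eqref{eq:chevalley}. The space $M_j$ is generated by the lowest weight vector $x_j$. Only the multiples of $x_j$ are killed by all $\partial_h$. Therefore $M_j$ is the simple graded module with this lowest weight.
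\end{proof}

\subsection{Several blocks}

\begin{prop}\label{prop:blocks}
$\GK\NA(U)<\infty$ if and only if $\dim\g(C)<\infty$.
\end{prop}

\begin{proof}
Assume $\GK\NA(U)<\infty$. The quotient $Q$ of $\NA(U)$ by the ideal generated by $X$ is a Hopf superalgebra. The $y_h$ generate a Lie superalgebra of primitive elements of $Q$. By Lemma \ref{lem:growth}, all brackets of some length $d$ in the $y_h$ vanish in $Q$.

Adjoin to $U$ an auxiliary point with weak interactions and arbitrary ghosts. By Lemma \ref{lem:module}, $Q$ acts on every $L(\mu)$, with $y_h$ acting as $e_h$. The common annihilator of the $L(\mu)$ in $\g(C)$ is a graded ideal that meets the span of the $H_h$ trivially, so it is $0$. Hence all brackets of length $d$ in the $e_h$ vanish in $\g(C)$. The same holds for the $f_h$, by the Chevalley automorphism. Thus $\dim\g(C)<\infty$.

Conversely, let $C$ be as in (L1). Choose $d_h\in\N$ with $d_hc_{hk}=d_kc_{kh}$. Define an operator $T_h$ on $V_h\ot\ku[v^{\pm1}]$ by
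\[
T_hx_h=v^{d_h}x_h,\qquad T_hy_h=v^{-d_h}y_h+\tfrac12x_h,
\]
and let $\alpha_k$ act on $V_h$ by $q_{kh}T_h^{c_{hk}}$. At $v=1$ we have $T_h^{c_{hk}}=\id+\lambda_h(\alpha_k)N_h$, so we recover $U$.

Over $\ku(v)$, the operator $T_h$ has eigenvectors $h^\pm$ with eigenvalues $v^{\pm d_h}$. In this basis the braiding is diagonal, with
\[
q_{h^\pm h^\pm}=\epsilon_hv^{\pm2d_h},\qquad\qt_{h^\pm k^\pm}=v^{\pm2d_hc_{hk}},\qquad\qt_{h^+k^-}=v^{d_hc_{hk}-d_kc_{kh}}=1.
\]
Since $\epsilon_h^{c_{hk}}=1$, the diagram is the disjoint union of two diagrams of Cartan type $C$. Lemma \ref{lem:limit} applies.
\end{proof}

\subsection{Several blocks, several points}
We use the splitting \eqref{eq:split}, where now $K^1=\bigoplus_jM_j$.

\begin{lemma}\label{lem:diagonal}
For homogeneous $z,z'\in K^1$, the braiding of $K^1$ is $c(z\ot z')=q(\deg z,\deg z')\,z'\ot z$.
\end{lemma}

\begin{proof}
The braiding of $X\oplus W$ is diagonal, and $c^2=\id$ on $X\ot(X\oplus W)$. Comparing the coefficients of each shuffle, we get $u*w=(\deg u\cdot w)*u$ for words $u\in T(X)$ and $w\in T(X\oplus W)$. As $T(X)$ is a Hopf subalgebra of the shuffle algebra, with antipode $S$ say,
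\[
(\ad u)w=u_{(1)}*(\deg u_{(2)}\cdot w)*S(u_{(2)})=u_{(1)}*S(u_{(2)})*w=\varepsilon(u)w.
\]
By Lemma \ref{lem:module} and deconcatenation, the coaction on $z$ is $\deg z\ot z$ plus terms whose first factor lies in $T(X)^+\ku\Gamma$. These terms act on $z'$ by $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By \eqref{eq:split}, $\NA(V)$ has polynomial growth exactly when $\NA(U)$ and $K$ do. If $M_j$ is infinite-dimensional, then it is non-zero in every positive degree, and $K$ does not have polynomial growth by Lemmas \ref{lem:growth} and \ref{lem:diagonal}. By Proposition \ref{prop:blocks}, Lemma \ref{lem:module}, (L1) and (L2), we may therefore assume that $C$ is a Cartan matrix of finite type and that all ghosts lie in $\N_0$. Then $\dim K^1<\infty$, and it remains to decide when the diagram of $K^1$ is finite.

Choose homogeneous bases of the $M_j$, and declare $x_j$ even. By Lemma \ref{lem:diagonal}, a vector of $M_j$ has label $q_{jj}$ if it is even and $-q_{jj}$ if it is odd. The edge between two vectors of $M_j$ is $q_{jj}^2$. The edge between a vector of $M_j$ and one of $M_k$, $k\neq j$, is $\qt_{jk}$.

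Thus each $J\in\mathcal X$ may be treated separately. A single point with label $\pm1$ gives isolated vertices and imposes no condition. Any other $J$ gives a connected diagram $E_J$. Since $V$ is connected, $\dim M_j\geq2$ for some $j\in J$.

Assume that $E_J$ is finite. We claim that no $M_j$, $j\in J$, has an odd vector $z$. If $q_{jj}^2\neq1$, then the pair $x_j,z$ would contradict Lemma \ref{lem:rank2}. If $q_{jj}^2=1$, then one of $x_j,z$ would be a vertex with label $1$ that is not isolated.

So the basis vectors of each $M_j$ are mutually twins. By Proposition \ref{prop:twins} and Corollary \ref{cor:twins}, exactly one $j\in J$ has $\dim M_j>1$. Moreover, either $\dim M_j=2$ and $(J,j)$ is as in rows (1)--(7), or $\dim M_j=3$ and $J$ is $\bpt{-1}\ed{-1}\wpt{-1}$.

As $M_j$ is even, the summands $\mathfrak{osp}(1|2n)$ of $\g(C)$ act trivially on it. So it is a simple module over a semisimple Lie algebra. In dimension $2$ it is the natural module of $\mathfrak{sl}_2$, which gives rows (1)--(7). In dimension $3$ it is the adjoint module of $\mathfrak{sl}_2$ or one of the two fundamental modules of $\mathfrak{sl}_3$, which gives rows (8) and (9).

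Conversely, in each row of Table \ref{tab:weak} the module $M_j$ is the one just named. Hence $E_J$ is finite by Proposition \ref{prop:twins}.
\end{proof}

\section{Mild interaction}\label{sec:mild}

\subsection{The setting}
We return to a general $V$, and use $R=\gr\NA(V)$ and \eqref{eq:principle}. For each block $h$, the elements $\bar x_h,\bar y_h$ are twins of label $\epsilon_h$. Recall that the braided commutator of primitive elements $a,b$ is primitive when $c^2(a\ot b)=a\ot b$.

\begin{lemma}\label{lem:interaction}
Assume $\GK\NA(V)<\infty$. Let $h$ be a block and $i\ne h$ with $\qt_{hi}\neq1$. Then $\epsilon_h=\qt_{hi}=-1$ and $i$ is a point.
\end{lemma}

\begin{proof}
By (D1), $\epsilon_h=-1$. Write $x,y$ for $x_h,y_h$. Then
\[
x*x=0,\qquad x*y=xy-yx-xx,\qquad y*x=yx-xy,\qquad y*y=-xy.
\]
So $y*y\notin F_1$, and $\bar y^2$ is a non-zero primitive element with label $1$. It must be isolated, whence $\qt_{hi}^{\,2}=1$. If $i$ were a block, then $\bar x_h,\bar x_i,\bar y_h,\bar y_i$ would form a $4$-cycle.
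\end{proof}

\begin{prop}\label{prop:mild}
Let $V$ be connected, with a mild interaction. Then $\GK\NA(V)<\infty$ if and only if \textup{(M)} holds.
\end{prop}

Lemma \ref{lem:interaction}, Theorem \ref{thm:weak} and Proposition \ref{prop:mild} together prove Theorem \ref{thm:main}.

\subsection{The Nichols algebras with finite $\GK$}
In $\cyc_1,\cyc_2,\cyc_3$, let $h$ be the block, $j$ the point with mild interaction, and $k$ the other point if there is one. Define $T$ on $V_h\ot\ku[v^{\pm1}]$ by $Tx_h=vx_h$ and $Ty_h=v^{-1}y_h+x_h$. Let $\alpha_h$ act on $V_h$ by $-T$, and $\alpha_j$ by $q_{jh}T^{-1}$.
\begin{itemize}
\item For $\cyc_2$, multiply $q_{kk}$ by $v$ and $q_{jk}$ by $v^{-1}$.
\item For $\cyc_3$, multiply $q_{kk}$ by $v^2$, and let $\alpha_k$ act on $V_h$ by $q_{kh}v^{-1}T^{-1}$.
\end{itemize}
The other data stay constant. At $v=1$ we recover $V$.

Over $\ku(v)$ the braiding is diagonal in a basis of eigenvectors of $T$. With $\xi=-v$, the diagrams for $\cyc_1$ and $\cyc_3$ are
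\[
\wpt{\xi^{-1}}\ed{\xi}\wpt{-1}\ed{\xi^{-1}}\wpt{\xi},\qquad\qquad
\wpt{\xi^{-1}}\ed{\xi}\wpt{-1}\ed{\xi^{-1}}\wpt{\xi}\ed{\xi^{-2}}\wpt{\xi^2}.
\]
The diagram for $\cyc_2$ is the first one with an extra vertex, labelled $\xi$ and joined to the middle vertex by $\xi^{-1}$. The first diagram is that of $\mathfrak{sl}(2|2)$. The other two are diagrams of $\mathfrak{osp}(4|4)$, for the simple systems ending in a long root and in a fork. All three are finite, see \cite[Tables 2, 3]{H2} or \cite[\S5]{AA}. By Lemma \ref{lem:limit}, (M) implies $\GK\NA(V)<\infty$.

\subsection{Proof of the converse}
Assume that $\GK\NA(V)<\infty$ and $\qt_{hj}=-1$, where $h$ is a block. We shall not use that $V$ is connected before Step 3. By Lemma \ref{lem:interaction}, $h$ is odd, $j$ is a point, and the interactions between blocks are weak. By Proposition \ref{prop:blocks}, $C$ is a Cartan matrix.

For each point $k$, form $M_k$ as in Section \ref{sec:weak}, using those blocks whose interaction with $k$ is weak. As shown there, $\dim M_k<\infty$ and the corresponding ghosts lie in $\N_0$.

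Let $0\ne z\in M_k$ be a combination of elements $e_{l_1}\cdots e_{l_n}x_k$ of the same degree. By \eqref{eq:test} and Lemma \ref{lem:module}, $z\notin F_{n-1}$. Its class in $F_n/F_{n-1}$ is primitive, because $c^2=\id$ in each of the successive commutators. So $M_k$ embeds in the space of primitive elements of $R$.

Let $E$ be the diagram formed by all $\bar x_l,\bar y_l$ and homogeneous bases of all $M_k$. It is finite by \eqref{eq:principle}. The twins $\bar x_h,\bar y_h$ are joined to $\bar x_j$ by $-1$. Hence, by Proposition \ref{prop:twins}:
\begin{equation}\label{eq:path}
\parbox{.85\textwidth}{The component of $\bar x_h$ in $E$ consists of $\bar x_h$, $\bar y_h$ and a path starting at $\bar x_j$. All its labels and edges are $-1$.}
\end{equation}
Let $J\in\mathcal X$ contain $j$; it is an initial segment of this path. By Corollary \ref{cor:twins}, no other block lies in the component. So every block $l\neq h$ has weak interaction with all of $J$. Since $\bar x_j$ is the only neighbour of $\bar x_h$, the point $j$ is the only one with mild interaction with $h$, and $M_j=\ku x_j$. Thus $h$ is the only block joined to $j$.

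\step{1} \emph{There is at most one point $k\ne j$ with $c_{hk}\ne0$. If it exists, then $q_{kk}=1$, $\ghost_{hk}=1$, $J=\{j\}$, and $k$ is joined only to $h$.}

The vector $z_n=e_h^nx_k$ is non-zero for $0\le n\le2\ghost_{hk}$. Its edge with $\bar x_j$ is $(-1)^n\qt_{jk}$. By \eqref{eq:path}, $\bar x_j$ has at most one neighbour besides the twins. Looking at $z_0,z_2$ we get $\qt_{jk}=1$, and then $z_1,z_3$ give $\ghost_{hk}=1$. The neighbour is $z_1$, so $k$ is unique and $J=\{j\}$.

The label of $z_1$ is $-q_{kk}$, whence $q_{kk}=1$. By (D1), $\qt_{ki}=1$ for all $i\neq k$. Suppose that $c_{lk}\neq0$ for a block $l\ne h$. Then $e_lx_k\ne0$ is killed by $f_h$, and $H_h$ acts on it by $-2+c_{hl}\ne0$. So $e_he_lx_k\neq0$ is a second neighbour of $\bar x_j$, a contradiction.

\step{2} \emph{No block $l$ is joined to $h$.}

Otherwise $c_{hl}\neq0$, as $C$ is a Cartan matrix. Replace $V_l$ by two points of degree $\alpha_l$. The $\GK$ stays finite, and these two points contradict Step 1.

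\step{3} \emph{Either $V$ consists of $h$, $j$ and the point $k$ of Step 1, or it consists of $h$ and the path $J$, with $j$ the only point joined to $h$.}

If $k$ exists, then this follows from Steps 1 and 2, since $V$ is connected. Otherwise, it remains to see that no block $l\ne h$ is joined to a point $i\in J-\{j\}$. If one were, then $e_lx_i\neq0$ would be joined to the predecessor of $i$ in the path. This is impossible by \eqref{eq:path}.

\step{4} \emph{$\ghost_{hj}=1$, that is, $\lambda:=\lambda_h(\alpha_j)=-1$.}

Write $x,y,N$ for $x_h,y_h,N_h$. For $u,v\in V_h$, formula \eqref{eq:ad} gives
\begin{align*}
(\ad v)x_j&=(2v+\lambda Nv)\,x_j,\\
(\ad v)(ux_j)&=\bigl[vu+(v+(1+\lambda)Nv)(u+Nu)-(u+Nu)(2v+\lambda Nv)\bigr]x_j.
\end{align*}
Put $f=(2yx-2xy+xx)x_j$. Then $(\ad x)(xx_j)=0$, $(\ad y)(xx_j)=f=-(\ad x)(yx_j)$, and
\[
z:=(\ad y)^2x_j=2\bigl[(1-\lambda)(yx-xy)+xx\bigr]x_j+\lambda f.
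\]
By \eqref{eq:test}, $z\in F_1$ only if $z\in\ku f$, which means $\lambda=-1$. So if $\lambda\neq-1$, then $\bar z=[\bar y^2,\bar x_j]_c$ is non-zero. It is primitive, as $\qt(2\alpha_h,\alpha_j)=1$. It is joined to both $\bar x$ and $\bar y$, and so is $\bar x_j$. This contradicts (D3).

\step{5} \emph{$|J|\le2$.}

Suppose that the path $J$ begins with $j,a,b$. For $v\in V_h$, three applications of \eqref{eq:ad} give
\begin{align*}
(\ad x_j)v&=x_j\,(2-N)v,\\
(\ad x_a)(\ad x_j)v&=2\,x_ax_j\,(2-N)v,\\
(\ad x_j)(\ad x_a)(\ad x_j)v&=4\,x_jx_ax_j\,Nv.
\end{align*}
In the last line, the two terms with $w'$ non-empty cancel because $q_{jj}=-1$.

Let $u=4\,x_jx_ax_jx$ be the last element for $v=y$. For $v=x$ the last element is $0$, and also $x_j*x_j=0$. So \eqref{eq:test}, with $U=V_j\oplus V_a$ and $W=V_h$, shows that $u\notin F_0$.

The proper prefixes of the word $x_jx_ax_jx$ lie in $\NA(U)\subset F_0$. Its proper suffixes lie in $F_0$ by the formulas above with $v=x$. Hence $\bar u$ is a non-zero primitive element of $R$. Its degree is $\alpha_h+2\alpha_j+\alpha_a$, so its label is $1$ and it is joined to $\bar x_b$ by $-1$. This contradicts (D1).

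\smallbreak
By Steps 1, 3, 4 and 5, the graph of $V$ is $\cyc_1$, $\cyc_2$ or $\cyc_3$. This completes the proofs of Proposition \ref{prop:mild} and Theorem \ref{thm:main}. \qed

\end{document}
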